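\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Boundary value problems for the mean field equation\\ at the critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\Sigma,g)$ be a compact Riemann surface with smooth boundary and let $h$ be a positive smooth function. Li, Sun and Yang solved the mean field equation under the Dirichlet condition for $\rho\notin8\pi\mathbb N^*$, provided $\Sigma$ is not simply connected, and under the Neumann condition for $\rho\notin4\pi\mathbb N^*$. We study the excluded values.

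For the Dirichlet problem none of them can be recovered in general: on a disk with a small off-center hole, and with $h\equiv1$, a solution exists if and only if $\rho\notin8\pi\mathbb N^*$.

For the Neumann problem all but finitely many of them can be recovered, with no further hypothesis on $(\Sigma,g)$ or $h$. In fact there is a solution for every sufficiently large $\rho$ as soon as $h$ is positive on one component of the boundary. Elsewhere $h$ may vanish or change sign.
\end{abstract}

\section{Introduction}

The mean field equation links conformal geometry, the statistical mechanics of point vortices and models of chemotaxis. Let $(\Sigma,g)$ be a compact connected Riemann surface with smooth boundary $\p\Sigma\ne\varnothing$ and outward unit normal $\mathbf v$. Let $\Delta_g=-\mathrm{div}_g\nabla_g$, let $h$ be a smooth function and let $\rho>0$. We consider the Dirichlet problem
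\begin{equation}\label{Dir}
\Delta_gu=\rho\f{he^u}{\int_\Sigma he^udv_g}\quad\text{in }\Sigma,\qquad u=0\quad\text{on }\p\Sigma,
\end{equation}
and the Neumann problem
\begin{equation}\label{Neu}
\Delta_gu=\rho\left(\f{he^u}{\int_\Sigma he^udv_g}-\f1{|\Sigma|}\right)\quad\text{in }\Sigma,\qquad \f{\p u}{\p\mathbf v}=0\quad\text{on }\p\Sigma.
\end{equation}

Suppose $h>0$. Minimization solves \eqref{Dir} for $\rho<8\pi$ and \eqref{Neu} for $\rho<4\pi$. For larger $\rho$, problem \eqref{Dir} on planar domains was treated by Ding-Jost-Li-Wang \cite{DJLW} and Chen-Lin \cite{CL}. Li-Sun-Yang \cite{LSY} then handled general surfaces by the min-max scheme of Djadli-Malchiodi \cite{DM}. Altogether, the following is known for $h>0$.
\begin{itemize}
\item[(A)] If $\Sigma$ is not simply connected, \eqref{Dir} has a solution for every $\rho\notin8\pi\mathbb N^*$.
\item[(B)] Problem \eqref{Neu} has a solution for every $\rho\notin4\pi\mathbb N^*$.
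\end{itemize}
The degree of \eqref{Neu} in the range (B) was computed by Ahmedou-Hu-Wang \cite{AHW}.

At the excluded values compactness fails, and the known results are conditional. For \eqref{Dir} on planar domains with $h\equiv1$, Bartolucci-Lin \cite{BL} characterized solvability at $\rho=8\pi$. At $\rho=8k\pi$, Ahmedou-Ben Ayed-Lucia \cite{ABL} gave criteria in terms of critical points at infinity, and Ould Ahmedou-Pistoia \cite{AP} found solutions on domains with a small hole which are suitably symmetric about that hole. For \eqref{Neu} at $\rho=4k\pi$, the most complete results we know are those of Ahmedou-Hu-Wang-Zhang \cite{AHWZ}. They assume that certain reduced functionals on configuration spaces are Morse, and that a certain coefficient does not vanish at their critical points. They then obtain a solution under an additional sign or index-counting condition.

In this paper we ask which of the excluded values can be added to (A) and (B) without extra hypotheses. For (A) the answer is none, and a single planar domain shows this for all of them at once.

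\begin{theorem}\label{thm1}
Let $x_0\in\mathbb R^2$ with $0<|x_0|\le10^{-3}$. There is $\varepsilon_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$, $\Sigma=B_1(0)\setminus\overline{B_\varepsilon(x_0)}$, $g$ is the Euclidean metric and $h\equiv1$, then \eqref{Dir} has a solution if and only if $\rho\notin8\pi\mathbb N^*$.
\end{theorem}

The value $\rho=8\pi$ is due to \cite{BL}. What is new is the nonexistence at $\rho=8k\pi$ for $k\ge2$, with $\varepsilon_0$ independent of $k$. The hole has to be off-center, since a concentric annulus carries radial solutions for all $\rho$. The proof compares the monodromy of the developing map along the two boundary circles. Monodromy arguments are well established for singular Liouville equations on tori, see Lin-Wang \cite{LW}.

The Neumann problem behaves differently. For a component $\gamma$ of $\p\Sigma$, let $U=U_\gamma$ solve
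\begin{equation}\label{U}
\Delta_gU=-1/|\Sigma|\ \text{ in }\Sigma,\qquad U=0\ \text{ on }\gamma,\qquad \p U/\p\mathbf v=0\ \text{ on }\p\Sigma\setminus\gamma.
\end{equation}

\begin{theorem}\label{thm2}
Let $h$ be a smooth function on $\overline\Sigma$ which is positive on a component $\gamma$ of $\p\Sigma$. There are constants $\rho_0$ and $C$ such that for \emph{every} $\rho\ge\rho_0$, problem \eqref{Neu} has a solution $u_\rho$ with $\|u_\rho-\rho U_\gamma\|_{L^\infty(\Sigma)}\le C$.
\end{theorem}

Each $U_\gamma$ is nonconstant, and so is $U_\gamma-U_{\gamma'}$ for $\gamma\neq\gamma'$. Combining Theorem \ref{thm2} with (B), we get the following.

\begin{corollary}\label{cor}
For any $(\Sigma,g)$ and any smooth $h>0$, the set of $\rho>0$ for which \eqref{Neu} has no solution is a finite subset of $4\pi\mathbb N^*$. For all large $\rho$, the number of nonconstant solutions, modulo constants, is at least the number of components of $\p\Sigma$.
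\end{corollary}

This finite set can be nonempty. On the hemisphere $\mathbb S^2\cap\{x_3>0\}$ with $h=2+x_1$ and $\rho=4\pi$, the even reflection of a solution would violate the Kazdan-Warner identity \cite{KW}. Our $\rho_0$ is not explicit, and we do not decide whether some $4k\pi$ with $k\ge2$ can belong to the finite set.

The solutions in Theorem \ref{thm2} have a boundary layer along $\gamma$. Such layers were constructed for the stationary Keller-Segel equation by del Pino-Pistoia-Vaira \cite{DPV}, and we take the leading profile from their work; see also \cite{KPV}. Their construction requires the parameter to avoid a sequence of resonances. To reach every large $\rho$ we do not invert the linearized operator. We show instead that a solution at bounded distance from the layer looks locally like a Stuart vortex \cite{Stuart}, that its amplitude is constant along $\gamma$, and that a nonzero amplitude determines $\rho$ modulo $4\pi$. This gives a sphere in $C^0$ containing no solution, and degree theory applies in the ball. The averaging step is in the spirit of Whitham \cite{Wh}.

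Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec2} and \ref{sec3}, whose notations are independent. In coordinates $(\theta,t)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R$ we write $\Delta=\p_\theta^2+\p_t^2$, and $\av{\cdot}$ is the mean in $\theta$. The symbol $\|\cdot\|$ is the supremum norm, and $C,c$ are positive constants which may change at each occurrence.

\section{The Dirichlet boundary value problem}\label{sec2}

Bartolucci and Lin proved that for $0<|x_0|<1$ and small $\varepsilon$ there is no solution at $\rho=8\pi$ (see the application following \cite[Theorem 1.1]{BL}). In view of (A), it remains to exclude $\rho=8k\pi$ with $k\ge2$. Suppose that $u$ is a solution for such a $k$. In Section \ref{2.1} we pass to a linear ODE on a cylinder. In Section \ref{2.2} we show that there is very little mass near the boundary. In Section \ref{2.3} we compare the two monodromy matrices, and in Section \ref{2.4} we reach a contradiction.

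We shall fix a large number $L\ge20$ depending only on $x_0$, and then take $\varepsilon$ small. No constant depends on $k$ or $u$, and only constants written $C_L$ depend on $L$.

\subsection{The equation on a cylinder}\label{2.1}

After a rotation, the map $z\mapsto(z-a)/(1-az)$ sends an annulus $\{e^{-T}<|z|<1\}$ onto $\Sigma$, where $a\to|x_0|$ and $T\to\infty$ as $\varepsilon\to0$. So we may assume $|x_0|/2\le a\le1/500$. Write $z=e^{i\zeta}$ with $\zeta=\theta+it$, $0\le t\le T$. For a suitable constant $\lambda>0$, the function $w$ defined by
\begin{equation}\label{w}
e^w=8\lambda^2|z|^2|1-az|^{-4}e^u
\end{equation}
satisfies $\Delta u=\Delta w=-e^w$ and $\iint e^wd\theta dt=8k\pi$. Hence there is $\alpha\in\mathbb R$ such that
\begin{equation}\label{flux}
\av{w_t}=2\alpha\ \text{ on }t=0,\qquad \av{w_t}=2\alpha-4k\ \text{ on }t=T.
\end{equation}
Since $u=0$ on the two boundary circles, we have there
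\begin{equation}\label{tang}
|w_\theta|,\ |w_{\theta\theta}|\le4a(1-a)^{-2}\le1/100.
\end{equation}

The function $Q=\f12w_{\zeta\zeta}-\f14w_\zeta^2$ is holomorphic and $2\pi$-periodic, and
\begin{equation}\label{ReQ}
16\re Q=w_t^2-w_\theta^2+4w_{\theta\theta}+2e^w,\qquad 16\im Q=2w_\theta w_t-4w_{\theta t}.
\end{equation}
By Liouville's formula, $e^w=8|f'|^2/(1+|f|^2)^2$ for a locally univalent meromorphic function $f$ on the strip. The $\mathbb C^2$-valued holomorphic map $\Psi=8^{-1/4}(f')^{-1/2}(1,f)$ satisfies
\begin{equation}\label{Psi}
|\Psi|^2=e^{-w/2},\qquad\det(\Psi,\Psi_\zeta)=8^{-1/2},\qquad\Psi_{tt}=Q\Psi,\qquad\Psi(\zeta+2\pi)=M\Psi(\zeta),
\end{equation}
with a constant matrix $M\in SU(2)$. Put $r=\min\{t,T-t\}$.

\begin{lemma}\label{LQ}
Let $T$ be large. Then $\re\av Q=\omega^2$ with $\omega\ge0.499k$, and
$$\re Q\ge-1/100,\qquad \re Q\ge(0.9\omega)^2\ \text{ if }r\ge4,\qquad|Q|\le C\omega^2(1+1/r).$$
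\end{lemma}

\begin{proof}
The mean $q_0=\av Q$ is independent of $t$. By \eqref{flux}, $\av{w_t^2}\ge4k^2$ on at least one boundary circle. So \eqref{tang} and \eqref{ReQ} give $16\re q_0\ge4k^2-10^{-4}$ and $|\im q_0|\le\omega$. They also give $\re Q\ge-1/100$ on the boundary, hence everywhere.

Write $Q=\sum q_ne^{in\zeta}$. The Fourier coefficients of the nonnegative function $\re Q+1/100$ are bounded by its mean. Thus for $n\ge1$,
$$|q_ne^{-nt}+\bar q_{-n}e^{nt}|\le2(\omega^2+1/100),\qquad t=0,T.$$
For large $T$ this implies $|q_n|\le3\omega^2$ and $|q_{-n}|e^{nT}\le3\omega^2$. Summing, we get $|Q-q_0|\le6\omega^2/(e^r-1)$, and the lemma follows.
\end{proof}

\subsection{Estimates near the boundary}\label{2.2}

Set $\xi=\Psi/|\Psi|$, $\delta=|\det(\xi(0),\xi(iT))|\le1$ and $\eta=e^{-kT/7}$.

\begin{lemma}\label{Lsmall}
If $T$ is large, then $\delta>0$, $\lambda\le\lambda/\delta\le\eta$, and $e^w\le\eta$ where $r\le L$.
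\end{lemma}

\begin{proof}
Fix $\theta$ and regard all functions as functions of $t$. Let $\chi_0,\chi_T$ solve $\chi''=Q\chi$ with $\chi_0(0)=\chi_T(T)=0$ and $\chi_0'(0)=-\chi_T'(T)=1$. Their Wronskian is $S=\chi_0(T)=\chi_T(0)$.

Wherever $\chi_0\ne0$ we have $|\chi_0|''\ge\re Q\,|\chi_0|$. By Lemma \ref{LQ} and Sturm comparison, $|\chi_0|'/|\chi_0|$ is at least
$$\tfrac1{10}\cot\tfrac t{10},\qquad0.9\omega\tanh\big(0.9\omega(t-4)\big),\qquad\tfrac1{10}\tan\big(\arctan5-\tfrac{t-T+4}{10}\big)$$
on $(0,4]$, $[4,T-4]$ and $[T-4,T]$ respectively. Hence $|\chi_0|$ is increasing and $|\chi_0(4)|\ge1$. Starting the comparison at a later point, we also get
\begin{equation}\label{grow}
|S|\ge|\chi_0(t)|\cosh\big(0.9\omega(T-4-t)\big),\qquad4\le t\le T-4.
\end{equation}
The symmetric statements hold for $\chi_T$.

By \eqref{w} and \eqref{Psi}, $|\Psi(0)|$ is comparable to $\lambda^{-1/2}$ and $|\Psi(T)|$ to $\lambda^{-1/2}e^{T/2}$. Moreover $\det(\Psi(0),\Psi(t))=i\,8^{-1/2}\chi_0(t)$. Since $\omega\ge0.998$, taking $\theta=0$ we obtain for large $T$
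\begin{equation}\label{delta}
\delta\ge c\lambda e^{-T/2}e^{0.9\omega(T-8)}\ge\lambda e^{\omega T/3}\ge\lambda/\eta.
\end{equation}

We next bound $\chi_T$ from below on $[0,L]$. On $[L,L+1]$ we have $|\chi_T|\le|\chi_T(L)|$ and $|\chi_T''|\le C\omega^2|\chi_T(L)|$. Therefore $|\chi_T'(L)|\le C\omega^2|\chi_T(L)|$. On $(0,L]$ we have $|Q|\le C_L\omega^2/t$, so the function $E=|\chi_T|+\sqrt t\,|\chi_T'|/\omega$ satisfies $E'\ge-C_L\omega t^{-1/2}E$. Integrating, we find $|S|=|\chi_T(0)|\le e^{C_L\omega}|\chi_T(L)|$.

Now $S\Psi(t)=\chi_T(t)\Psi(0)+\chi_0(t)\Psi(T)$. For $t\le L$ and large $T$, the last estimate, monotonicity and \eqref{grow} give
$$|\Psi(t)|\ge|\Psi(0)|\left(e^{-C_L\omega}-Ce^{T/2}e^{-0.9\omega(T-4-L)}\right)\ge\tfrac12e^{-C_L\omega}|\Psi(0)|.$$
In the same way $|\Psi(t)|\ge\f12e^{-C_L\omega}|\Psi(T)|$ for $t\ge T-L$. Thus $e^w=|\Psi|^{-4}\le C\lambda^2e^{4C_L\omega}$ for $r\le L$. Since $\lambda\le e^{-\omega T/3}$ by \eqref{delta}, this is at most $\eta$ when $T$ is large.
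\end{proof}

\begin{lemma}\label{Lflux}
If $T$ is large, then for $t\in\{0,T\}$,
$$u_t(\theta,t)=\av{u_t}+p_t(\theta)+O(L\eta).$$
Here $p_0,p_T$ are real $2\pi$-periodic functions of mean zero, which extend holomorphically to $|\im\theta|\le L/2$ and are bounded there by $9ke^{-L/2}$. Moreover $|\alpha-k|\le k/16$.
\end{lemma}

\begin{proof}
Green's formula gives $u_t(\theta,0)=\iint P\,e^{w(\theta',t')}d\theta'dt'$, where
$$P=\f{1-t'/T}{2\pi}+\f1\pi\sum_{n\ge1}\f{\sinh n(T-t')}{\sinh nT}\cos n(\theta-\theta')\ge0,\qquad\int_0^{2\pi}P\,d\theta'\le1.$$
By Lemma \ref{Lsmall}, the region $r\le L$ contributes at most $2L\eta$. In the remaining region the quotient of hyperbolic sines is at most $e^{-nL}$, and the mass is at most $8k\pi$. There the terms with $n\ge1$ define $p_0$, and $|p_0|\le8k\sum_{n\ge1}e^{-nL/2}$ in the strip. The circle $t=T$ is treated alike.

By \eqref{w} it follows that $|w_t-\av{w_t}|\le k/50$ on both circles. Take the mean of the first identity in \eqref{ReQ} on each circle and use \eqref{flux}. As the two means agree, $|4\alpha^2-(2\alpha-4k)^2|\le k^2$. This is the last assertion.
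\end{proof}

\subsection{Monodromy along the two boundary circles}\label{2.3}

Put $b=e^{w/2}/\sqrt8$ and $\vartheta(\theta,t)=\f14\int_0^\theta w_t\,d\theta'$. For $t\in\{0,T\}$ define
$$I_t=\f1\lambda\int_0^{2\pi}b\,e^{-2i\vartheta}\,d\theta.$$
The next lemma is where we use that $k$ is an integer.

\begin{lemma}\label{Lmon}
If $T$ is large, then $|\sin\pi\alpha|\le C\eta$ and $|I_0|\le|I_T|+C\eta$.
\end{lemma}

\begin{proof}
Let $\xi^*=(-\bar\xi_2,\bar\xi_1)$, and let $\cF(\theta,t)\in SU(2)$ have columns $\xi,\xi^*$. From \eqref{Psi} we compute $\xi_\theta=\f i4w_t\,\xi+b\,\xi^*$. Fix $t\in\{0,T\}$ and write $\cF(0,t)^{-1}\xi(\theta,t)=e^{i\vartheta}(A,B)$. Then
$$A_\theta=-be^{-2i\vartheta}\bar B,\qquad B_\theta=be^{-2i\vartheta}\bar A,\qquad(A,B)|_{\theta=0}=(1,0).$$
Since $|A|^2+|B|^2=1$ and $b\le C\lambda$, we get successively $B=O(\lambda)$, $A=1+O(\lambda^2)$ and $B(2\pi)=\lambda I_t+O(\lambda^3)$.

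By \eqref{flux}, $\vartheta(2\pi,0)=\pi\alpha$ and $\vartheta(2\pi,T)=\pi\alpha-2k\pi$. Hence the first column $(A_t,B_t)$ of the matrix
$$M_t=\cF(0,t)^{-1}\cF(2\pi,t)=\cF(0,t)^{-1}M\cF(0,t)$$
satisfies, for both values of $t$,
\begin{equation}\label{AB}
A_t=e^{i\pi\alpha}+O(\lambda^2),\qquad|B_t|=\lambda|I_t|+O(\lambda^3)\le C\lambda.
\end{equation}
Let $(x,y)$ be the first column of $X=\cF(0,0)^{-1}\cF(0,T)$, so that $|y|=\delta$. The first column of the identity $M_0X=XM_T$ reads
$$A_0x-\bar B_0y=xA_T-\bar yB_T,\qquad B_0x+\bar A_0y=yA_T+\bar xB_T.$$
Therefore $\delta(|B_0|-|B_T|)\le|A_0-A_T|\le C\lambda^2$ and $\delta|\bar A_0-A_T|\le C\lambda$. We conclude by \eqref{AB} and $\lambda/\delta\le\eta$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm1}}\label{2.4}

By Lemmas \ref{Lflux} and \ref{Lmon}, $\alpha=j+O(\eta)$ for an integer $j\in[k/2,3k/2]$. For $t\in\{0,T\}$ put $E_t(\theta)=\exp(-\f i2\int_0^\theta p_t)$. This function is $2\pi$-periodic and has modulus one for real $\theta$. In the strip $|\im\theta|\le L/2$ it is holomorphic, and $e^{-k}\le|E_t|\le e^k$.

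The Cauchy-Riemann equations give $\p_t\log|1-az|^{-2}=-\p_\theta\arg(1-az)^{-2}$. Thus \eqref{w}, \eqref{flux} and Lemma \ref{Lflux} yield
\begin{align*}
I_0&=\int_0^{2\pi}\f{e^{-ij\theta}E_0(\theta)}{(1-ae^{i\theta})^2}\,d\theta+O(L\eta),\\
I_T&=e^{-T}\int_0^{2\pi}\f{e^{i(2k-j)\theta}E_T(\theta)}{(1-ae^{-T}e^{i\theta})^2}\,d\theta+O(L\eta).
\end{align*}
In the second integral we move the path to $\im\theta=L/2$. No pole is crossed, so $|I_T|\le Ce^{k-kL/4}+CL\eta$.

In the first integral we move the path to $\im\theta=-L/2$, taking $L$ so large that $ae^{L/2}\ge2$. The new integral is at most $Ce^{k-kL/4}$. This time we cross the double pole at $e^{i\theta}=1/a$. Its contribution has modulus
$$2\pi a^j|E_0|\,\big|j+1+\tfrac12p_0\big|\ge a^{3k/2}e^{-k},$$
where $E_0$ and $p_0$ are evaluated at the pole. Lemma \ref{Lmon} now gives
$$(|x_0|/2)^{3k/2}e^{-k}\le Ce^{k-kL/4}+CLe^{-kT/7}.$$
If first $L$ and then $T$ are large, depending only on $x_0$, this fails for every $k\ge2$. Theorem \ref{thm1} is proved. \qed

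\section{The Neumann boundary value problem}\label{sec3}

In Section \ref{3.1} we reduce \eqref{Neu} to a problem on a collar of $\gamma$, and deform that problem to a rotationally symmetric one. In Section \ref{3.2} we find the local profile of solutions near the layer. In Section \ref{3.3} we derive two identities, which are averaged in Section \ref{3.4} to give an a priori estimate. The degree is computed in Section \ref{3.5}. A number $\sigma>0$ is fixed, and constants may depend on it.

\subsection{Reduction to a collar}\label{3.1}

Choose a conformal collar $\cC=\{(\theta,t):0\le t\le2d\}$ of $\gamma=\{t=0\}$, disjoint from $\p\Sigma\setminus\gamma$, on which $h>0$ and $g=e^\varphi(d\theta^2+dt^2)$. Let $U$ be as in \eqref{U}. By the maximum principle and Hopf's lemma, $U<0$ off $\gamma$ and $m(\theta)=-2\pi U_t(\theta,0)>0$. Integrating \eqref{U} gives $\av m=1$.

Let $\ell$ be the harmonic function with $\ell=\log(8m^2)-\log(he^\varphi)$ on $\gamma$ and $\p\ell/\p\mathbf v=0$ on $\p\Sigma\setminus\gamma$. Then $\av{\ell_t}=0$ on $\gamma$.

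It suffices to solve $\Delta_gu=he^u-\rho/|\Sigma|$ with the Neumann condition, because this forces $\int_\Sigma he^udv_g=\rho$. We put $u=\rho U+\ell+2\log(\rho/4\pi)+\psi$. The problem becomes
\begin{equation}\label{psi}
\Delta_g\psi=\Big(\f\rho{4\pi}\Big)^2he^{\rho U+\ell+\psi}\ \text{ in }\Sigma,\qquad\psi_t=\f{\rho m}{2\pi}-\ell_t\ \text{ on }\gamma,\qquad\f{\p\psi}{\p\mathbf v}=0\ \text{ on }\p\Sigma\setminus\gamma.
\end{equation}

On $\Sigma'=\Sigma\setminus\{t<d\}$ the coefficient of $e^\psi$ is $O(e^{-c\rho})$. Let $\rho$ be large, and let $\xi$ be a continuous function on the circle $t=d$ with $\|\xi\|\le2\sigma+2$. By the contraction principle, the equation in \eqref{psi} has a solution $\psi'$ on $\Sigma'$ with $\psi'=\xi$ on $t=d$ and $\p\psi'/\p\mathbf v=0$ on $\p\Sigma\setminus\gamma$. It lies within $O(e^{-c\rho})$ of the harmonic function with the same boundary conditions. Put $\mathcal P_\rho\xi=\psi'(\cdot,2d)$. The map $\mathcal P_\rho$ is continuous and compact, and the maximum principle gives
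\begin{equation}\label{P}
\|\mathcal P_\rho\xi-\beta\|\le\|\xi-\beta\|+Ce^{-c\rho}\qquad\text{for every constant }\beta.
\end{equation}

For $\tau\in[0,1]$ and $\kappa$ large, define on $\cC$
\begin{gather*}
m_\tau=\tau m+1-\tau,\qquad\psi^*=-2\log\big(1+e^{-2\kappa m_\tau t}\big),\\
V=\log(8\kappa^2m_\tau^2)+\kappa\big(4\pi\tau U-2(1-\tau)t\big)+\tau\Big(\ell+\log\f{he^\varphi}{8m^2}\Big).
\end{gather*}
We consider the problem
\begin{equation}\label{hom}
\begin{cases}
\Delta\psi+e^{V+\psi}=0&\text{in }\cC,\\
\psi_t=2\kappa m_\tau-\tau\ell_t&\text{on }t=0,\\
\psi=\tau\mathcal P_\rho(\psi(\cdot,d))+(1-\tau)\av{\psi(\cdot,d)}&\text{on }t=2d,
\end{cases}
\qquad\quad\|\psi-\psi^*\|\le2\sigma.
\end{equation}

Suppose $\psi$ solves \eqref{hom} with $\tau=1$ and $\kappa=\rho/4\pi$, and let $\psi'$ correspond to $\xi=\psi(\cdot,d)$. On $d\le t\le2d$ the difference $\psi-\psi'$ has zero boundary values and solves a linear equation with potential $O(e^{-c\rho})$. Hence it vanishes. So $\psi$ and $\psi'$ glue to a solution of \eqref{psi}, bounded independently of $\rho$. It remains to solve \eqref{hom} for these values of $\tau$ and $\kappa$.

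If $\psi$ solves \eqref{hom}, then $w=V+\psi$ satisfies
\begin{equation}\label{weq}
\Delta w+e^w=f:=\Delta V=\kappa\tau F+O(1),\qquad w_t|_{t=0}=\tau B,\qquad e^w\le C\kappa^2e^{-c\kappa t},
\end{equation}
where $F=4\pi e^\varphi/|\Sigma|>0$ and $B=\p_t\log(he^\varphi)|_{t=0}$. We introduce the function
\begin{equation}\label{Phi}
\Phi_\tau(\sigma)=\f\tau{1+\cosh\sigma}\int_0^{2\pi}B\,d\theta+\f{\tau\log\cosh\sigma}{\sinh^2\sigma}\int_0^{2\pi}\f{F(\theta,0)}{m_\tau(\theta)}\,d\theta.
\end{equation}

\subsection{Blow-up analysis}\label{3.2}

In Sections \ref{3.2}--\ref{3.4} we consider a sequence of solutions of \eqref{hom} along which $\rho\to\infty$, $\kappa\to\infty$ and $\tau$ converges. We omit the index, and use $\tau$ also for the limit. For $s\ge0$ put $\sC=\cosh s$, $\sS=\sinh s$ and
$$Z_s(x,y)=\sC\cosh y+\sS\cos x,\qquad W_s=\log\big(2/Z_s^2\big).$$
The functions $W_s$ are the Stuart vortices \cite{Stuart}. We call $s$ the amplitude.

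\begin{lemma}\label{Lblow}
Let $\bar\theta$ be any sequence of angles, and let $\mu=\kappa m_\tau(\bar\theta)$. Along a subsequence,
$$w(\bar\theta+x/\mu,\,y/\mu)-2\log\mu\to W_s(x-\bar x,y)\quad\text{in }C^1_{\rm loc}(\{y\ge0\})$$
for some $s\in[0,\sigma]$ and $\bar x\in\mathbb R$.
\end{lemma}

\begin{proof}
In the variables $(x,y)$, the function $V+\psi^*-2\log\mu$ converges locally uniformly to $W_0$. By \eqref{weq} and elliptic estimates, a subsequence of the rescaled functions converges in $C^1_{\rm loc}$ to a limit $W$ with
$$W_{xx}+W_{yy}+e^W=0,\qquad W_y(x,0)=0,\qquad|W-W_0|\le2\sigma.$$
Reflect $W$ evenly. We classify it by means of the Schwarzian derivative, a standard device (compare \cite{EGLX}). Let $z=x+iy$. Elliptic estimates for $W-W_0$ show that $\nabla W$ and $\nabla^2W$ are bounded. So the entire function $W_{zz}-\f12W_z^2$ is constant. As $y\to\infty$, translates of $W-W_0$ subconverge in $C^2_{\rm loc}$ to bounded entire harmonic functions, that is, to constants. Hence $W_{zz}-\f12W_z^2\equiv\f12$.

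It follows that $Z=\sqrt2e^{-W/2}$ satisfies $Z_{zz}=-Z/4$. In real terms, $Z_{xy}=0$ and $Z_{yy}-Z_{xx}=Z$. Since $Z$ is positive and even in $y$, we get $Z=c_1\cosh y+c_2\cos(x-\bar x)$ with $c_1>c_2\ge0$. The equation for $W$ gives $c_1^2-c_2^2=1$. Finally $\sup|W_s-W_0|=2s$, so $s\le\sigma$.
\end{proof}

\subsection{Two identities}\label{3.3}

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and put
$$v=e^{w/2}/\sqrt2,\qquad\ba=(0,-v,\tfrac12w_t),\qquad\bb=(v,0,-\tfrac12w_\theta).$$
A direct computation from \eqref{weq} gives
\begin{equation}\label{curv}
\ba_t-\bb_\theta+\ba\times\bb=\tfrac12f\,e_3.
\end{equation}
Define $R(\theta,t)\in SO(3)$ by $R_t=\bb\times R$ (column by column) and $R(\theta,0)=I$. For $0\le t\le d$ set
$$n=R^{-1}e_3,\qquad\nu(\theta)=n(\theta,d),\qquad N=R\nu.$$
Thus $N_t=\bb\times N$, $N(\cdot,0)=\nu$ and $N(\cdot,d)=e_3$. Since $|n_t|=v$, \eqref{weq} implies
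\begin{equation}\label{tail}
|n(\theta,t)-\nu(\theta)|\le Ce^{-c\kappa t}.
\end{equation}
In particular the vector
$$\Xi(\theta)=\f{\tau B}2(e_3-\nu)+\f12\int_0^df\,(n-\nu)\,dt$$
is uniformly bounded. Let $\mathcal M=\int_0^d\int_0^{2\pi}e^w\,d\theta dt$.

\begin{lemma}\label{Lid}
Let $\Omega=-v(\cdot,0)e_2+\Xi$. Then, uniformly in $\theta$,
\begin{equation}\label{id1}
\nu_\theta=\Omega\times\nu+o(1).
\end{equation}
If $|\nu_2|$ stays uniformly away from $1$, then with $H=(\nu-\nu_2e_2)/(1-\nu_2^2)$,
\begin{equation}\label{id2}
\mathcal M\equiv-2\int_0^{2\pi}\Xi\cdot H\,d\theta+o(1)\pmod{4\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D=N_\theta-\ba\times N$. By \eqref{curv}, $D_t=\bb\times D-\f12f\,e_3\times N$, which means $(R^{-1}D)_t=-\f12f\,n\times\nu$. On $t=d$ we have $D=ve_1=o(1)$. Integrating in $t$ and using $\nu\times\nu=0$, we obtain \eqref{id1}.

Since $N_t=\bb\times N$ and $|N|=1$, \eqref{curv} also gives
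$$N\cdot(N_\theta\times N_t)=-\bb\cdot N_\theta=\p_t(\ba\cdot N)-\p_\theta(\bb\cdot N)-\tfrac12fN_3.$$
Integrate this over $0\le t\le d$, and call the result $\mathcal A$. We use $N_3=n\cdot\nu$ and
$$\int_0^{2\pi}w_t(\theta,d)\,d\theta=\int_0^{2\pi}\tau B\,d\theta+\int_0^d\!\!\int_0^{2\pi}f\,d\theta dt-\mathcal M.$$
This leads to
\begin{equation}\label{A1}
\mathcal A=-\tfrac12\mathcal M-\int_0^{2\pi}\Omega\cdot\nu\,d\theta.
\end{equation}

On the other hand, $\mathcal A$ is the signed area covered by $N$ on the unit sphere. As $N$ is constant on $t=d$, it may be viewed as a map of a disk with boundary curve $\nu$. Let $\varpi$ be the longitude about the axis $e_2$. The area form of the sphere is $d((1-N_2)\,d\varpi)$ away from $-e_2$, so Stokes' theorem gives
\begin{equation}\label{A2}
\mathcal A\equiv-\int_0^{2\pi}\nu_2\,\varpi_\theta\,d\theta\pmod{2\pi}.
\end{equation}
Here, by \eqref{id1},
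$$\varpi_\theta=\f{\nu_\theta\cdot(e_2\times\nu)}{1-\nu_2^2}=\f{\Omega_2-\nu_2\,\Omega\cdot\nu}{1-\nu_2^2}+o(1).$$
Comparing \eqref{A1} and \eqref{A2}, we get $\f12\mathcal M\equiv-\int_0^{2\pi}\Omega\cdot H\,d\theta+o(1)$ modulo $2\pi$. Since $H\cdot e_2=0$, the unbounded term $ve_2$ drops out, and \eqref{id2} follows.
\end{proof}

\subsection{An a priori estimate}\label{3.4}

\begin{lemma}\label{Lkey}
If $\|\psi-\psi^*\|=2\sigma$ along the sequence, then $\dist\big(4\pi\kappa-\Phi_\tau(\sigma),4\pi\mathbb Z\big)\to0$.
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence.

\emph{Step 1: the limits of $\nu$ and $\Xi$.} Take a limit as in Lemma \ref{Lblow}, with $\bar\theta\to\theta_*$, and translate $x$ so that $\bar x=0$. The map
$$\hat n(x,y)=Z_s^{-1}\big(\sin x,\ \sinh y,\ \sS\cosh y+\sC\cos x\big)$$
takes values in the unit sphere and induces the metric $Z_s^{-2}(dx^2+dy^2)$. As $y\to\infty$ it tends to $\hat\nu=(0,1/\sC,\sS/\sC)$.

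Let $\cF\in SO(3)$ have columns $Z_s\hat n_x$, $Z_s\hat n_y$, $\hat n$. The structure equations of this frame read
$$(\cF^{\mathsf T})_y=\big(1/Z_s,\,0,\,-\tfrac12\p_xW_s\big)\times\cF^{\mathsf T}.$$
This is the limit of the equation for $R$, so $R\to\cF(x,y)^{\mathsf T}\cF(x,0)$. The matrix $\mathcal O(x)=\cF(x,0)^{\mathsf T}$ is a rotation fixing $e_2$. Using \eqref{tail} to control large $y$, we find, locally uniformly in the rescaled variables,
$$n\to\mathcal O\hat n,\qquad\nu\to\mathcal O\hat\nu,\qquad\Xi\to\mathcal O\hat\Xi,$$
where
$$\hat\Xi(x)=\f{\tau B(\theta_*)}2\big(\hat n(x,0)-\hat\nu\big)+\f{\tau F(\theta_*,0)}{2m_\tau(\theta_*)}\int_0^\infty\big(\hat n(x,y)-\hat\nu\big)\,dy.$$
In particular,
\begin{equation}\label{lim}
\nu_2\to1/\sC,\qquad(\Xi\times\nu)\cdot e_2\to-(\sS/\sC)\,\hat\Xi_1(x),
\end{equation}
and $\hat\Xi_1$ is odd and $2\pi$-periodic.

We shall use the following averaging principle. Let $G$ be a uniformly bounded sequence of functions of $\theta$, and let $\overline G$ be continuous. Suppose that for any subsequence and any $\bar\theta\to\theta_*$, a further subsequence of $G(\bar\theta+x/\mu)$ converges locally uniformly to a $2\pi$-periodic function with mean $\overline G(\theta_*)$. Then $\int_J(G-\overline G)\,d\theta\to0$, uniformly over intervals $J\subset[0,2\pi]$. Indeed, the mean of $G-\overline G$ over $[\bar\theta,\bar\theta+2\pi/\mu]$ tends to zero uniformly in $\bar\theta$. And $J$ is a union of consecutive intervals of this form, up to a remainder of length $O(1/\kappa)$.

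\emph{Step 2: the amplitude is constant.} By \eqref{id1}, $\p_\theta\nu_2=(\Xi\times\nu)\cdot e_2+o(1)$. By \eqref{lim} and the averaging principle with $\overline G=0$, the oscillation of $\nu_2$ tends to zero. Pass to a subsequence along which $\nu_2$ converges uniformly to a constant. By \eqref{lim}, all limits in Lemma \ref{Lblow} now have the same amplitude $s\le\sigma$.

\emph{Step 3: $s=\sigma$ and $\mathcal M=4\pi\kappa+o(1)$.} Let $\beta=-2\log\sC$, so that $|\beta|\le2s$. The local limits of $\psi-\psi^*$ are the functions
$$-2\log\big(\sC+\sS\cos(x-\bar x)/\cosh y\big).$$
Hence for each fixed $Y\ge1$,
$$|\psi-\psi^*|\le2s+o(1)\ \text{ for }t\le Y/\kappa,\qquad|\psi-\beta|\le Ce^{-cY}+o(1)\ \text{ for }t=Y/\kappa.$$
On $Y/\kappa\le t\le2d$ we have $|\Delta\psi|\le C\kappa^2e^{-c\kappa t}$. So $\psi$ differs by at most $Ce^{-cY}$ from the harmonic function with the same boundary values.

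Put $X=\|\psi(\cdot,d)-\beta\|$. By \eqref{P} and \eqref{hom}, $|\psi-\beta|\le X+o(1)$ on $t=2d$. The maximum principle then gives
$$|\psi-\beta|\le Ce^{-cY}+\f t{2d}X+o(1),\qquad Y/\kappa\le t\le2d.$$
Taking $t=d$, we see that $X\le Ce^{-cY}+o(1)$. Thus $|\psi-\beta|\le Ce^{-cY}+o(1)$ in this whole region, where also $|\psi^*|\le Ce^{-cY}$. As $Y$ is arbitrary, $2\sigma=\lim\|\psi-\psi^*\|\le2s$. Therefore $s=\sigma$.

We have also shown that $\psi\to\beta$ uniformly on $t\ge d/2$. Interior estimates give $\psi_t(\cdot,d)\to0$, and so
$$\mathcal M=\int_0^{2\pi}\big(\psi_t(\theta,0)-\psi_t(\theta,d)\big)\,d\theta=4\pi\kappa+o(1).$$

\emph{Step 4: evaluation of \eqref{id2}.} Now $\nu_2\to1/\cosh\sigma<1$, so \eqref{id2} applies. In the limit $H\to\mathcal O(x)(0,0,\sC/\sS)$, and
$$(\hat\nu-\hat n)\cdot(0,0,\sC/\sS)=-\f{\cos x}{\sS Z_\sigma}.$$
The mean of this function over a period in $x$ is
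$$K(y)=\f1{\sS^2}\left(\f{\sC\cosh y}{\sqrt{1+\sC^2\sinh^2y}}-1\right),\qquad\text{with}\quad K(0)=\f1{1+\sC},\quad\int_0^\infty K\,dy=\f{\log\sC}{\sS^2}.$$
The averaging principle, applied to $G=-2\,\Xi\cdot H$, shows that the right-hand side of \eqref{id2} tends to $\Phi_\tau(\sigma)$. Together with Step 3 this proves the lemma.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm2}}\label{3.5}

By \eqref{Phi}, with $\sC=\cosh\sigma$,
$$(1+\sC)\,\Phi_1(\sigma)=\int_0^{2\pi}B\,d\theta+\f{\log\sC}{\sC-1}\int_0^{2\pi}\f{F(\theta,0)}{m(\theta)}\,d\theta.$$
Since $F>0$, the right-hand side is not constant in $\sigma$. So $\Phi_1\not\equiv0$. As $\Phi_1(\sigma)\to0$ for $\sigma\to\infty$, the continuous function $\Phi_1$ is not constant. Choose $\sigma_1,\sigma_2>0$ with $|\Phi_1(\sigma_1)-\Phi_1(\sigma_2)|=2\delta\in(0,2\pi)$. For each $\rho$, at least one $\sigma\in\{\sigma_1,\sigma_2\}$ satisfies
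\begin{equation}\label{gap}
\dist\big(\rho-\Phi_1(\sigma),4\pi\mathbb Z\big)\ge\delta.
\end{equation}
Take this $\sigma$, and define $\kappa=\kappa(\tau)$ by
$$4\pi\kappa(\tau)-\Phi_\tau(\sigma)=\rho-\Phi_1(\sigma),\qquad0\le\tau\le1.$$
Then $\kappa(1)=\rho/4\pi$ and $\kappa(\tau)=\rho/4\pi+O(1)$.

Let $\mathcal B$ be the open ball of radius $2\sigma$ about $0$ in $C^0(\cC)$. For $\phi\in\overline{\mathcal B}$ put $\psi=\psi^*+\phi$. Let $\tilde\psi$ solve $\Delta\tilde\psi=-e^{V+\psi}$, with the Neumann and Dirichlet data given by the right-hand sides in \eqref{hom}. Set $\mathcal T_\tau\phi=\tilde\psi-\psi^*$. This is a compact homotopy, and its fixed points correspond to the solutions of \eqref{hom}. By Lemma \ref{Lkey} and \eqref{gap}, there is $\rho_0$ such that for $\rho\ge\rho_0$ no $\mathcal T_\tau$ has a fixed point on $\p\mathcal B$. Hence
$$\deg(I-\mathcal T_1,\mathcal B,0)=\deg(I-\mathcal T_0,\mathcal B,0).$$

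The map $\mathcal T_0$ commutes with translations in $\theta$. We use the following classical fact \cite{IMV,IV}. Let $S^1$ act continuously by linear isometries on a Banach space, and let $\mathcal T$ be a compact equivariant map with no fixed point on the boundary of a bounded invariant open set. Then the Leray-Schauder degree of $I-\mathcal T$ on that set equals the degree of its restriction to the subspace of invariant elements.

So we may restrict to functions of $t$. For $\tau=0$ we have $V=\log(8\kappa^2)-2\kappa t$, and \eqref{hom} becomes
$$w''+e^w=0,\qquad w'(0)=0,\qquad w(d)-w(2d)=2\kappa d.$$
The first two conditions give $w=\log(2\mu^2/\cosh^2\mu t)$ with $\mu>0$. The third reads
$$\log\cosh2\mu d-\log\cosh\mu d=\kappa d.$$
The left-hand side has positive derivative in $\mu$, and there is exactly one root, $\mu=\kappa+O(e^{-c\kappa})$. The corresponding fixed point is $O(e^{-c\kappa})$, so it lies in $\mathcal B$.

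This fixed point is nondegenerate. Indeed, a solution of $\phi''+e^w\phi=0$ with $\phi'(0)=0$ is a multiple of $\p_\mu w$, and $\p_\mu w(2d)\ne\p_\mu w(d)$. Therefore the degree is $\pm1$, and $\mathcal T_1$ has a fixed point in $\mathcal B$.

By Section \ref{3.1}, problem \eqref{Neu} has a solution $u=\rho U+2\log\rho+O(1)$ for every large $\rho$. Since \eqref{Neu} is invariant under adding constants, $u_\rho=u-2\log\rho$ is the required solution. \qed

\end{document}
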